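\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Os}{O_*}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ts}{\tilde{\sigma}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bh}{\mathbf{h}}
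\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\bga}{\boldsymbol{\gamma}}
\newcommand{\bel}{\boldsymbol{\ell}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\In}{In}

\title{Spiked eigenvalues of the signal-plus-noise model,\\ one column at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a deterministic matrix of bounded rank and let $X$ have independent entries. Lin, Pan, Zhao and Zhou determined the joint fluctuations of the supercritical singular values of $S+\Sigma^{1/2}X$, which in general depend on the whole law of the entries. We give a short, self-contained proof of their theorem. The columns of the noise replace their expectations one at a time, and the Sherman--Morrison formula shows that the Green function then evolves as a martingale up to small errors. The mean, the covariances and the nonuniversal component are all read off from this recursion. No local law or cumulant expansion is used. The proof also gives a rate of convergence and does not need regularity of the spectral edge.
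\end{abstract}

\section{Introduction}

High-dimensional data with a few underlying features are commonly described by an $M\times N$ matrix
\begin{equation}\label{model}
 \tilde Y=S+Y,\qquad Y=\Sigma^{1/2}X .
\end{equation}
Here the signal $S$ is deterministic and has bounded rank, $\Sigma\ge0$ is the noise covariance, and $X$ has independent centered entries of variance $1/N$. Matrix denoising and mixture models are the usual examples. When $M$ and $N$ are comparable, each sufficiently large eigenvalue of $\tilde\Sigma:=\E\tilde Y\tilde Y^\top=\Sigma+SS^\top$ produces a \emph{spiked eigenvalue} of $\tilde Y\tilde Y^\top$, separated from the spectrum of the noise. Lin, Pan, Zhao and Zhou \cite{LPZZ} found the joint fluctuations of these eigenvalues for arbitrary singular vectors of $S$ and anisotropic $\Sigma$. The purpose of this paper is to give an elementary proof of their theorem.

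\subsection{Related works}

For the spiked population model, the phase transition was discovered by Baik, Ben Arous and P\'ech\'e \cite{BBP}, and central limit theorems above the threshold were proved in \cite{Paul,BY}. For deformed Wigner matrices, Capitaine, Donati-Martin and F\'eral \cite{CDF} observed that outliers can fluctuate nonuniversally, and Knowles and Yin \cite{KY13} treated deformations with arbitrary eigenvectors. For the model \eqref{model}, earlier results on singular values and vectors include \cite{BGN,Ding,BDW}.

The only proof of the general theorem that we know is the one in \cite{LPZZ}. It starts from the anisotropic and averaged local laws and the eigenvalue rigidity of \cite{KY17}. The spikes are located by Rouch\'e's theorem and expressed through the Green function by expanding a determinant. A cumulant expansion then yields a recursion for mixed moments, which is resummed with Hermite polynomials. Evaluating the terms of this expansion requires a further local law, for products of two resolvents, which is proved by a second cumulant expansion.

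Our argument builds on ideas from other parts of the literature. Cheng and Montanari \cite{CM} derived deterministic equivalents for ridge regression by a martingale interpolation, in which samples enter one at a time while a multiple of $\Sigma$ is removed. We use an interpolation of this kind to the right of the spectrum and follow it to the order of the fluctuations. Our norm bound is a version of the barrier method of Batson, Spielman and Srivastava \cite{BSS} and Srivastava and Vershynin \cite{SV}, with the regularizing shifts of Chafa\"{\i} and Tikhomirov \cite{CT}. Martingales indexed by columns are a classical tool for quadratic forms of the resolvent; see Bai, Miao and Pan \cite{BMP}. The reduction to a $2K\times2K$ matrix is the usual one \cite{BGN}, and the differential equation for a characteristic function in the last step is the Stein--Tikhomirov method \cite{Tik}.

\subsection{Overview of results}

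Theorem \ref{thm} below is the main theorem of \cite{LPZZ}, under slightly weaker assumptions and with an explicit error. It decomposes the fluctuation of the $k$-th spike as
\[
 \sqrt N(\lambda_k-\theta_k)=\Phi_k+\Theta_k+\mathcal L_k,
\]
where $\mathcal L_k$ is deterministic, $\Theta_k$ is linear in $X$, and $\Phi_k$ is asymptotically Gaussian. The formulas for the limit are those of \cite{LPZZ}; our contribution is the proof.

Let $Y_n$ consist of the first $n$ columns of $Y$. We study the matrices
\begin{equation}\label{Gamma}
 \Gamma_n(\sigma):=\sigma-\Big(1-\frac nN\Big)\Sigma-\frac{Y_nY_n^\top}{c(\sigma)},
 \qquad c(\sigma):=1+\frac1N\tr\frac{\Sigma}{\sigma-\Sigma},\qquad 0\le n\le N.
\end{equation}
At $n=0$ the inverse is deterministic, and at $n=N$ it is a multiple of the resolvent of $YY^\top$. The constant $c(\sigma)$ is chosen so that the Sherman--Morrison denominator in the step from $n-1$ to $n$ is close to $1$. The new column then cancels, on average, the portion of $\Sigma$ that it replaces, and quadratic forms of $\Gamma_n^{-1}$ are approximate martingales. Each increment is a polynomial of degree two in the new column, and its conditional variance is close to the increment of an explicit deterministic sequence. The characteristic function can therefore be computed one column at a time.

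Section \ref{sec-main} states the theorem, and Section \ref{sec-proof} contains the whole proof.

\begin{notation}
We write $\av A:=N^{-1}\tr A$. The symbol $\|\cdot\|$ is the Euclidean or operator norm, while $\|\cdot\|_{\mathrm F}$ and $\|\cdot\|_{\tr}$ are the Frobenius and trace norms. Scalars stand for multiples of the identity, and symmetric matrices are ordered as quadratic forms. The columns of $X$ and $Y$ are $\bx_n$ and $\by_n$, and $\bxi_n:=\sqrt N\bx_n$. Conditional expectation given the first $n$ columns is $\E_n$, and $\Delta Z_n:=Z_n-Z_{n-1}$.

Throughout, $N$ is large. Constants in $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on the fixed bounds in the hypotheses; in particular they are uniform in $n$. For deterministic $\varepsilon$, we write $Z=\Os(\varepsilon)$ if $(\E\|Z\|^p)^{1/p}\le C'_p\,\varepsilon$ for every $p\ge1$. Such bounds may be added, multiplied and conditioned, by the inequalities of Minkowski, H\"older and Jensen. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(N^{-L})$ for every $L$. By Markov's inequality, $Z=\Os(\varepsilon)$ implies $\|Z\|\le N^\delta\varepsilon$ w.o.p.\ for each fixed $\delta>0$.
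\end{notation}

\section{Main results}\label{sec-main}

\subsection{Assumptions}

Fix a small constant $\tau>0$.

\begin{assumption}\label{A1}
The entries $x_{in}$ of $X$ are real and independent, with $\E x_{in}=0$, $\E x_{in}^2=1/N$ and $\E|\sqrt Nx_{in}|^p\le C_p$ for all $p\ge3$. The third and fourth cumulants of $\sqrt Nx_{in}$ are denoted by $\kappa_3^{in}$ and $\kappa_4^{in}$.
\end{assumption}

\begin{assumption}\label{A2}
We have $\tau\le M/N\le\tau^{-1}$ and $\|\Sigma\|\le\tau^{-1}$, and at least $\tau M$ eigenvalues of $\Sigma$ exceed $\tau$. The rank $K$ of $S$ is bounded, and $\|S\|\le\tau^{-1}$.
\end{assumption}

For $\sigma>\|\Sigma\|$ put
\[
 \theta(\sigma):=\sigma c(\sigma),\qquad\text{so that}\qquad \theta'(\sigma)=1-\av{\Sigma^2(\sigma-\Sigma)^{-2}}.
\]
The threshold $\sigma_+$ is the unique zero of $\theta'$ in $(\|\Sigma\|,\infty)$; it is written $-w_+^{-1}$ in \cite{LPZZ}. Let $\ts_1\ge\ts_2\ge\cdots$ be the eigenvalues of $\tilde\Sigma$, with orthonormal eigenvectors $\bpsi_1,\bpsi_2,\dots$, and let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $\tilde Y\tilde Y^\top$.

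\begin{assumption}\label{A3}
The number $K_0$ of indices $k$ with $\ts_k\ge\sigma_++2\tau$ is at least one, and $\ts_k-\ts_{k+1}\ge\tau$ for all $k\le K_0$.
\end{assumption}

Weyl's inequality gives $K_0\le K$. The indices $k,j$ always range over $1,\dots,K_0$.

\subsection{Asymptotic distribution of spiked eigenvalues}

Set $\theta_k:=\theta(\ts_k)$, $\theta_k':=\theta'(\ts_k)$, and
\[
 \ba_k=(a_{ki}):=\Sigma^{1/2}\bpsi_k,\qquad \bb_k=(b_{kn}):=S^\top\bpsi_k,\qquad \pi_{ki}:=\Big(\frac{\Sigma}{\ts_k-\Sigma}\Big)_{ii}.
\]

\begin{definition}[asymptotic quantities]\label{def}
With sums over $1\le i\le M$ and $1\le n\le N$, let
\begin{align*}
 \mathcal L_k&:=\frac{2\theta_k'}{N}\sum_{i,n}\kappa_3^{in}\pi_{ki}a_{ki}b_{kn},\qquad
 \mathcal W_{kj}:=\frac{2\theta_k'\theta_j'}{\sqrt N}\sum_{i,n}\kappa_3^{in}\big(a_{ki}^2+\pi_{ki}b_{kn}^2\big)a_{ji}b_{jn},\\
 \mathcal V_{kj}&:=2\theta_k'\theta_j'(\ba_k^\top\ba_j)^2+2\delta_{kj}\ts_k^2\theta_k'(1-\theta_k')
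 +\frac{\theta_k'\theta_j'}{N}\sum_{i,n}\kappa_4^{in}\big(a_{ki}^2a_{ji}^2+\pi_{ki}\pi_{ji}b_{kn}^2b_{jn}^2\big).
\end{align*}
\end{definition}

\begin{theorem}[fluctuation of spiked eigenvalues]\label{thm}
Under Assumptions \ref{A1}--\ref{A3}, let
\[
 \Theta_k:=2\sqrt N\theta_k'\,\ba_k^\top X\bb_k,\qquad \Phi_k:=\sqrt N(\lambda_k-\theta_k)-\Theta_k-\mathcal L_k.
\]
For deterministic real $s_k,t_k=O(1)$, put $\Phi:=\sum_ks_k\Phi_k$, $\Theta:=\sum_kt_k\Theta_k$, $\mathcal V:=\sum_{k,j}s_ks_j\mathcal V_{kj}$ and $\mathcal W:=\sum_{k,j}s_kt_j\mathcal W_{kj}$. Then
\[
 \E\,\ee^{\ii(\Phi+\Theta)}=\exp\Big(-\frac{\mathcal V+2\mathcal W}{2}\Big)\,\E\,\ee^{\ii\Theta}+O(N^{-1/5}).
\]
\end{theorem}

\begin{remark}
When the cumulants do not depend on $(i,n)$, the double sums factor and Definition \ref{def} becomes \cite[Definition 2.3]{LPZZ}. The first two terms of $\mathcal V_{kj}$ form their $\mathcal V_{kj}^{(0,1,0)}$, and the last is their $\mathcal V_{kj}^{(1,2,0)}$. Thus Theorem \ref{thm} contains \cite[Theorem 2.5]{LPZZ}, together with the extension to varying cumulants indicated in their Remark 2.4. Their edge regularity condition (Assumption 4 there) and their lower bound on the nonzero singular values of $S$ are not needed.
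\end{remark}

\section{Proof of the main results}\label{sec-proof}

We use two standard moment inequalities. For $p\ge2$ and martingale differences $m_n$, Burkholder's inequality \cite{Bur} and Minkowski's inequality give
\begin{equation}\label{burk}
 \Big\|\sum_nm_n\Big\|_{L^p}\le C_p'\Big(\sum_n\|m_n\|_{L^p}^2\Big)^{1/2}.
\end{equation}
For a deterministic vector $\bal$ and matrix $A$, write $\Q_n(\bal,A):=\bal^\top\bxi_n+\bxi_n^\top A\bxi_n-\tr A$. By \eqref{burk} and \cite[Lemma B.26]{BS},
\begin{equation}\label{quad}
 \Q_n(\bal,A)=\Os\big(\|\bal\|+\|A\|_{\mathrm F}\big).
\end{equation}
Moreover, for symmetric $A$ and $A'$, expanding the product gives
\begin{equation}\label{cov}
 \E\,\Q_n(\bal,A)\Q_n(\bal',A')=\bal^\top\bal'+2\tr AA'+\sum_i\big[\kappa_3^{in}(\alpha_iA'_{ii}+\alpha_i'A_{ii})+\kappa_4^{in}A_{ii}A'_{ii}\big].
\end{equation}
We usually apply \eqref{quad} and \eqref{cov} conditionally on the first $n-1$ columns. For example, if $\bh$ and $A$ depend only on those columns and have bounded norm, then $\bh^\top\bx_n$ and $\bx_n^\top A\bx_n-\av A$ are martingale differences of size $\Os(N^{-1/2})$.

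\subsection{Norm bound}

Let $\mathbb I:=[\sigma_++\tau,\ts_1+\tau]$ and $\sigma_0:=\sigma_++\tau/2$. For $0\le s<\sigma_+\le\sigma$ we have $(\sigma_+-s)/(\sigma-s)\le\sigma_+/\sigma$, and hence $\theta'(\sigma)\ge1-\sigma_+^2/\sigma^2$. So on $[\sigma_0,\ts_1+\tau]$ we have $\theta'\asymp1$ and $c\asymp1$, the function $c$ is decreasing, and its first two derivatives are bounded.

\begin{proposition}[norm bound]\label{prop-norm}
There is a constant $\tau_1\in(0,\tau]$ such that, w.o.p., $\Gamma_n(\sigma)\ge\tau_1$ for all $0\le n\le N$ and all $\sigma\in\mathbb I$.
\end{proposition}

This follows from a barrier estimate.

\begin{lemma}\label{lem-barrier}
Let $B>0$ be deterministic with $\av{B^{-1}}\lesssim1$, and let $\varepsilon=N^{-1/5}$. Then, w.o.p.,
\[
 \sum_{\mu\le n}\bx_\mu\bx_\mu^\top\le\big(1+\av{B^{-1}}+\varepsilon\big)\Big(B+\frac nN+\varepsilon\Big)\qquad\text{for all }0\le n\le N.
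\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem-barrier}]
Start from $B_0:=B$. Given $B_{n-1}>0$, let $\delta_n\ge0$ be the smallest number for which $R_n:=(B_{n-1}+1/N+\delta_n)^{-1}$ satisfies $\av{R_n^2}\le N^{1/4}$. Then set
\[
 B_n:=\big(R_n+R_n\bx_n\bx_n^\top R_n\big)^{-1}=B_{n-1}+\frac1N+\delta_n-\frac{\bx_n\bx_n^\top}{1+\bx_n^\top R_n\bx_n}.
\]
The first expression shows that $B_n>0$. By the second, this means
\begin{equation}\label{barrier}
 \sum_{\mu\le n}\frac{\bx_\mu\bx_\mu^\top}{1+\bx_\mu^\top R_\mu\bx_\mu}\le B+\frac nN+\sum_{\mu\le n}\delta_\mu .
\end{equation}
Since $\av{R_n^2}=N^{1/4}$ whenever $\delta_n>0$, we have
\[
 \av{B_{n-1}^{-1}}-\av{R_n}=(1/N+\delta_n)\av{B_{n-1}^{-1}R_n}\ge\av{R_n^2}/N+N^{1/4}\delta_n .
\]
Also $\av{B_n^{-1}}=\av{R_n}+\bx_n^\top R_n^2\bx_n/N$. Summing over the steps,
\[
 \av{B_n^{-1}}+N^{1/4}\sum_{\mu\le n}\delta_\mu\le\av{B^{-1}}+\frac1N\sum_{\mu\le n}\big(\bx_\mu^\top R_\mu^2\bx_\mu-\av{R_\mu^2}\big).
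\]
The matrix $R_\mu$ is independent of $\bx_\mu$, and $\|R_\mu^2\|_{\mathrm F}\le\|R_\mu\|_{\mathrm F}^2\le N^{5/4}$. By \eqref{quad} and \eqref{burk}, the last term is $\Os(N^{-1/4})$, and $\bx_n^\top R_n\bx_n=\av{R_n}+\Os(N^{-3/8})$. As $\av{R_n}\le\av{B_{n-1}^{-1}}$, it follows that w.o.p.\ $\sum_\mu\delta_\mu\le\varepsilon$ and $\bx_n^\top R_n\bx_n\le\av{B^{-1}}+\varepsilon$ for all $n$. Insert these bounds into \eqref{barrier}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-norm}]
Take $B=\sigma_0(\Sigma+1/N)^{-1}-1$. Then $1+\av{B^{-1}}=c(\sigma_0)+O(1/N)$ and $\Sigma^{1/2}B\Sigma^{1/2}\le\sigma_0-\Sigma$. Multiplying the bound of Lemma \ref{lem-barrier} by $\Sigma^{1/2}$ on both sides gives
\[
 Y_nY_n^\top+c(\sigma_0)(1-n/N)\Sigma\le\theta(\sigma_0)+O(\varepsilon).
\]
For $\sigma\in\mathbb I$ we have $c(\sigma)\le c(\sigma_0)$, so $c(\sigma)\Gamma_n(\sigma)\ge\theta(\sigma)-\theta(\sigma_0)-O(\varepsilon)\gtrsim1$.
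\end{proof}

\subsection{Martingale expansion}\label{sec-mart}

Let $\Omega_n$ be the event that $\Gamma_\mu(\sigma)\ge\tau_1$ for all $\mu\le n$ and $\sigma\in\mathbb I$, and let $\Omega:=\Omega_N$. On $\Omega_n$ we have $\|Y_n\|\lesssim1$. Fix $\sigma\in\mathbb I$ and deterministic $\bu\in\mathbb R^M$, $\bb=(b_n)\in\mathbb R^N$ of bounded norm, and write $c=c(\sigma)$. On $\Omega_n$ put $G_n:=\Gamma_n(\sigma)^{-1}$, $\br_n:=\bu+c^{-1}\sum_{\mu\le n}b_\mu\by_\mu$, and
\[
 P_n:=\Sigma^{1/2}G_n\Sigma^{1/2},\qquad \bh_n:=\Sigma^{1/2}G_n\br_n,\qquad
 F_n:=\br_n^\top G_n\br_n+\frac1c\sum_{\mu\le n}b_\mu^2+\sum_{\mu>n}b_\mu^2 .
\]
The initial values $P_0,\bh_0,F_0$ are deterministic, and $c=1+\av{P_0}$. Outside $\Omega_n$ we set $(P_n,\bh_n,F_n):=(P_0,\bh_0,F_0)$. These quantities depend only on the first $n$ columns, they are bounded in norm by a constant, and $P_n\ge\Sigma/\sigma$.

A variable that is $\Os(N^C)$ becomes $\Os(N^{-L})$ for every $L$ when restricted to $\Omega^c$, by Proposition \ref{prop-norm} and the Cauchy--Schwarz inequality. Hence the $\Os$-estimates below only have to be checked on $\Omega$.

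Errors are measured with deterministic weights $\beta_n\ge|b_n|+N^{-1/2}$ such that $\sum_n\beta_n^2\lesssim1$. By \eqref{burk} and the triangle inequality, we have the following summation rule:
\begin{equation}\label{rule}
 \parbox{0.8\textwidth}{martingale differences of size $\Os(\varepsilon\beta_n)$, and arbitrary terms of size $\Os(\varepsilon\beta_n^2)$, have partial sums of size $\Os(\varepsilon)$.}
\end{equation}

\begin{proposition}[martingale expansion]\label{prop-mart}
For $0\le n\le N$ and deterministic $\bv\in\mathbb R^M$,
\begin{equation}\label{iso}
 F_n-F_0=\Os(N^{-1/2}),\quad \bv^\top(\bh_n-\bh_0)=\Os(N^{-1/2}\|\bv\|),\quad (P_n-P_0)_{ii}=\Os(N^{-1/2}).
\end{equation}
Furthermore, with $A_n:=N^{-1/2}(\bh_{n-1}\bh_{n-1}^\top+b_n^2P_{n-1})$,
\begin{equation}\label{expansion}
 \sqrt N(F_N-F_0)=\sum_n\Q_n(2b_n\bh_{n-1},A_n)+\frac2N\sum_{i,n}\kappa_3^{in}(P_0)_{ii}(\bh_0)_ib_n+\Os(N^{-1/2}).
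\end{equation}
\end{proposition}

When we consider the $n$-th step, we abbreviate $\bx=\bx_n$, $P=P_{n-1}$, $\bh=\bh_{n-1}$, and
\[
 \epsilon:=\bx^\top P\bx-\av P=\Os(N^{-1/2}),\qquad \zeta:=b_n+\bh^\top\bx=\Os(\beta_n).
\]
The rest of the proof is based on the following recursion.

\begin{lemma}[one step]\label{lem-step}
We have
\begin{align}
 \Delta P_n&=(1+\epsilon)P\bx\bx^\top P-P^2/N+\mathcal E_n,\qquad \|\mathcal E_n\|_{\tr}=\Os(1/N),\label{dP}\\
 \Delta\bh_n&=(1+\epsilon)\zeta P\bx-P\bh/N+\Os(\beta_n/N),\label{dh}\\
 \Delta F_n&=(1+\epsilon)\zeta^2-b_n^2-\|\bh\|^2/N+\Os(\beta_n^2/N).\label{dF}
\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem-step}]
Let $\hat P:=(1+P/N)^{-1}P$, $\hat\bh:=(1+P/N)^{-1}\bh$ and $\hat\zeta:=b_n+\hat\bh^\top\bx$. Then
\begin{equation}\label{hats}
 \hat P=P-P^2/N+O(N^{-2}),\qquad \hat\bh=\bh-P\bh/N+O(N^{-2}),\qquad \hat\zeta=\zeta+\Os(N^{-3/2}).
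\end{equation}
We work on $\Omega$ and split the step $\Gamma_n=\Gamma_{n-1}+\Sigma/N-\by_n\by_n^\top/c$ in two. First let $\hat G:=(\Gamma_{n-1}+\Sigma/N)^{-1}$. The identity $\hat G=G_{n-1}-G_{n-1}\Sigma\hat G/N$ gives
\[
 \Sigma^{1/2}\hat G\Sigma^{1/2}=\hat P,\qquad \Sigma^{1/2}\hat G\br_{n-1}=\hat\bh,\qquad \br_{n-1}^\top(\hat G-G_{n-1})\br_{n-1}=-\bh^\top\hat\bh/N .
\]
Next, the Sherman--Morrison formula reads $G_n=\hat G+\rho\,\hat G\by_n\by_n^\top\hat G$ with $\rho:=(c-\bx^\top\hat P\bx)^{-1}$. It implies $G_n\by_n=c\rho\,\hat G\by_n$ and $\rho=c^{-1}+c^{-2}\by_n^\top G_n\by_n$, so $\rho$ is bounded. Substituting $\br_n=\br_{n-1}+b_n\by_n/c$, we obtain the exact recursion
\begin{equation}\label{exact}
 P_n=\hat P+\rho\,\hat P\bx\bx^\top\hat P,\qquad \bh_n=\hat\bh+\rho\,\hat\zeta\hat P\bx,\qquad \Delta F_n=\rho\,\hat\zeta^2-b_n^2-\bh^\top\hat\bh/N .
\end{equation}
In view of \eqref{hats} and $\|\bx\|=\Os(1)$, it remains to show that $\rho=1+\epsilon+\Os(1/N)$.

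Let $g_n:=\av{P_n-P_0}$. Since $c=1+\av{P_0}$, we have $\rho(1-\epsilon-g_{n-1})=1+\Os(1/N)$. On $\Omega$ the vector $\by_n$ is bounded, and hence so are $\epsilon$ and $\|P\bx\|$. Multiplying by $1+\epsilon$ therefore gives
\begin{equation}\label{rho}
 \rho=1+\epsilon+O(|g_{n-1}|)+\Os(1/N).
\end{equation}
Taking the trace in \eqref{exact}, we find
\[
 N\Delta g_n=\rho\|P\bx\|^2-\av{P^2}+\Os(1/N)=m_n+O(|g_{n-1}|)+\Os(1/N),
\]
where $m_n:=\|P\bx\|^2-\av{P^2}+\av{P^2}\epsilon$ is a martingale difference of size $\Os(N^{-1/2})$. By \eqref{burk},
\[
 \|g_n\|_{L^p}\le\frac{C_p'}N+\frac CN\sum_{\mu<n}\|g_\mu\|_{L^p}.
\]
The discrete Gronwall inequality gives $g_n=\Os(1/N)$, and \eqref{rho} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-mart}]
With $\eta:=\bh^\top\bx$, equation \eqref{dF} says that
\[
 \Delta F_n=\big[2b_n\eta+\eta^2-\|\bh\|^2/N+b_n^2\epsilon\big]+(2b_n\eta+\eta^2)\epsilon+\Os(\beta_n^2/N).
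\]
The bracket equals $N^{-1/2}\Q_n(2b_n\bh,A_n)$. The next term is $\Os(\beta_n/N)$, and by \eqref{cov} its conditional mean is $2N^{-3/2}b_n\sum_i\kappa_3^{in}h_iP_{ii}+O(N^{-2})$. Hence \eqref{rule} gives
\begin{equation}\label{pre}
 \sqrt N(F_n-F_0)=\sum_{\mu\le n}\Q_\mu(2b_\mu\bh_{\mu-1},A_\mu)+\frac2N\sum_{\mu\le n}b_\mu\sum_i\kappa_3^{i\mu}(\bh_{\mu-1})_i(P_{\mu-1})_{ii}+\Os(N^{-1/2}).
\end{equation}
Since $\|A_\mu\|_{\mathrm F}\lesssim\beta_\mu$, the first sum is $\Os(1)$ by \eqref{quad} and \eqref{rule}. The second term is $O(1)$, because $\sum_\mu|b_\mu|$ and $\sum_i|(\bh_{\mu-1})_i|$ are $O(\sqrt N)$. This proves the first estimate of \eqref{iso}. The other two are special cases of it: viewing $F_n$ as a function of $(\bu,\bb)$, we have for unit vectors $\bv$
\[
 F_n(\Sigma^{1/2}\bv,0)=\bv^\top P_n\bv,\qquad F_n(\bu+\Sigma^{1/2}\bv,\bb)-F_n(\bu-\Sigma^{1/2}\bv,\bb)=4\bv^\top\bh_n .
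\]
Finally, by \eqref{iso}, replacing first $P_{\mu-1}$ by $P_0$ and then $\bh_{\mu-1}$ by $\bh_0$ changes the sum over $i$ in \eqref{pre} by $\Os(1)$. The total change is $\Os(N^{-1/2})$, which proves \eqref{expansion}.
\end{proof}

\subsection{Green function representation}

A superscript $k$ indicates that the objects of Section \ref{sec-mart} are formed with
\[
 \sigma=\ts_k,\qquad \bu=S\bb_k=(\ts_k-\Sigma)\bpsi_k,\qquad \bb=\bb_k .
\]
Thus $\bh_0^k=\ba_k$ and $(P_0^k)_{ii}=\pi_{ki}$. From now on $\beta_n:=N^{-1/2}+\sum_k|b_{kn}|$.

\begin{proposition}[Green function representation]\label{prop-rep}
With overwhelming probability,
\[
 \lambda_k=\theta_k+\theta_k'(F_N^k-F_0^k)+O(N^{-0.7}).
\]
\end{proposition}

\begin{proof}
For $\sigma\in\mathbb I$ define
\[
 \mathcal G(\sigma):=\begin{bmatrix}\sigma&-Y\\-Y^\top&c(\sigma)\end{bmatrix}^{-1}\ \text{ on }\Omega,\qquad
 \Pi(\sigma):=\begin{bmatrix}(\sigma-\Sigma)^{-1}&0\\0&I_N\end{bmatrix},
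\]
and $\mathcal G:=\Pi$ outside $\Omega$. By Schur's complement formula, both matrices are positive definite and bounded, and for $\bw=(\bu,\bb)$ we have $\bw^\top\mathcal G\bw=F_N$ and $\bw^\top\Pi\bw=F_0$. Their first two derivatives in $\sigma$ are also bounded. Factor $S=UV^\top$, where $U$ and $V$ have $K$ columns and bounded norm, and put
\[
 \fU:=\begin{bmatrix}U&0\\0&V\end{bmatrix},\qquad J:=\begin{bmatrix}0&I_K\\I_K&0\end{bmatrix},\qquad E(\sigma):=\fU^\top(\mathcal G-\Pi)\fU .
\]
By \eqref{iso} and polarization, $E(\sigma)=\Os(N^{-1/2})$ for each $\sigma\in\mathbb I$. Since $E''$ is bounded, a difference quotient with step $N^{-1/4}$ shows that $E'(\ts_k)=\Os(N^{-1/4})$. Hence, w.o.p., the event $\Omega$ occurs and
\begin{equation}\label{Ebound}
 E(\ts_k)=O(N^{-0.49}),\qquad E(\sigma)-E(\ts_k)=O(N^{-0.73})\quad\text{whenever }\sigma-\ts_k=O(N^{-0.49}).
\end{equation}
We work on this event and with such $\sigma$.

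Let $\In$ denote the numbers of positive, zero and negative eigenvalues. For symmetric invertible $C$ and $Z$, the two Schur complements of $\big[\begin{smallmatrix}C^{-1}&\fU\\ \fU^\top&Z\end{smallmatrix}\big]$ give
\[
 \In(C^{-1})+\In(Z-\fU^\top C\fU)=\In(Z)+\In(C^{-1}-\fU Z^{-1}\fU^\top).
\]
Apply this to $(C,Z)=(\mathcal G,J)$ and to $(C,Z)=(\Pi,J-E)$. The two left sides coincide, and $\In(J-E)=\In(J)$ because $\|E\|<1$. Therefore
\begin{equation}\label{inertia}
 \In\big(\mathcal G^{-1}-\fU J\fU^\top\big)=\In\big(\Pi^{-1}-\fU(J-E)^{-1}\fU^\top\big).
\end{equation}
The matrix on the left is $\big[\begin{smallmatrix}\sigma&-\tilde Y\\-\tilde Y^\top&c(\sigma)\end{smallmatrix}\big]$, which is congruent to $\diag(\theta(\sigma)-\tilde Y\tilde Y^\top,I_N)$. On the right we have $(J-E)^{-1}=J+JEJ+O(\|E\|^2)$, and congruence by $\mathcal C:=\big[\begin{smallmatrix}I_M&0\\S^\top&I_N\end{smallmatrix}\big]$ turns the matrix into
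\begin{equation}\label{pert}
 \diag(\sigma-\tilde\Sigma,I_N)-\mathcal C^\top\fU JEJ\fU^\top\mathcal C+O(\|E\|^2).
\end{equation}
The $k$-th smallest eigenvalue of the first term is $\sigma-\ts_k$, with eigenvector $(\bpsi_k,0)$. By Assumption \ref{A3}, it lies at distance $\gtrsim1$ from the other eigenvalues. So by first-order perturbation theory, the $k$-th smallest eigenvalue of \eqref{pert} is
\[
 \sigma-\ts_k-\bv^\top E(\sigma)\bv+O(\|E(\sigma)\|^2),\qquad \bv:=J\fU^\top(\bpsi_k,\bb_k).
\]
Since $\fU\bv=(S\bb_k,\bb_k)$, the number $f:=\bv^\top E(\ts_k)\bv$ equals $F_N^k-F_0^k$. By \eqref{Ebound} and \eqref{inertia}, we conclude that $\theta(\sigma)-\lambda_k$ has the same sign as $\sigma-\ts_k-f+O(N^{-0.73})$. Taking $\sigma=\ts_k+f\pm N^{-0.7}$ gives
\[
 \theta(\ts_k+f-N^{-0.7})<\lambda_k<\theta(\ts_k+f+N^{-0.7}).
\]
As $f=O(N^{-0.49})$, a Taylor expansion of $\theta$ finishes the proof.
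\end{proof}

We now separate the linear terms that make up $\Theta_k$. Put
\[
 \Lambda_n^k:=2b_{kn}\ba_k^\top\bxi_n,\qquad \bal_n^k:=2b_{kn}(\bh_{n-1}^k-\ba_k),\qquad D_n^k:=\Q_n(\bal_n^k,A_n^k).
\]
Combining Proposition \ref{prop-rep} with \eqref{expansion}, we get
\begin{equation}\label{decomp}
 \Theta_k=\theta_k'\sum_n\Lambda_n^k,\qquad \Phi_k=\theta_k'\sum_nD_n^k+O(N^{-1/5})\quad\text{w.o.p.}
\end{equation}

\subsection{Conditional covariances}

\begin{proposition}[conditional covariances]\label{prop-cov}
There are deterministic $v_n^{kj},w_n^{kj}=O(\beta_n^2)$ such that
\[
 \E_{n-1}D_n^kD_n^j=v_n^{kj}+\Os(N^{-1/2}\beta_n^2),\qquad \E_{n-1}D_n^k\Lambda_n^j=w_n^{kj}+\Os(N^{-1/2}\beta_n^2),
\]
and such that $\theta_k'\theta_j'\sum_nv_n^{kj}=\mathcal V_{kj}+O(1/N)$ and $\theta_k'\theta_j'\sum_nw_n^{kj}=\mathcal W_{kj}$.
\end{proposition}

Fix $k$ and $j$. The quantities that enter the variance are
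\[
 T_n:=\av{P_n^kP_n^j},\qquad H_n:=(\bh_n^k)^\top\bh_n^j,\qquad e_n:=b_{kn}b_{jn}.
\]
We have $T_n\asymp1$, because $T_n\ge\av{\Sigma^2}/(\ts_k\ts_j)\gtrsim1$ by Assumption \ref{A2}. The next lemma shows that the recursion for $T_n$ and $H_n$ can be solved explicitly.

\begin{lemma}\label{lem-TH}
Let $\fp_n:=1/T_0-n/N$ and $\fq_n:=H_0/T_0+\sum_{\mu\le n}e_\mu$. Then $\fp_n\asymp1$ and
\[
 T_n=1/\fp_n+\Os(N^{-1/2}),\qquad H_n=\fq_n/\fp_n+\Os(N^{-1/2}).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem-TH}]
We keep the abbreviations of Lemma \ref{lem-step} and write $T=T_{n-1}$, $H=H_{n-1}$. By \eqref{dP} and \eqref{quad},
\begin{align*}
 \tr(P^j\Delta P_n^k)&=\bx^\top P^kP^jP^k\bx-\av{P^kP^jP^k}+\Os(N^{-1/2})=\Os(N^{-1/2}),\\
 \tr(\Delta P_n^k\,\Delta P_n^j)&=(\bx^\top P^kP^j\bx)^2+\Os(N^{-1/2})=T^2+\Os(N^{-1/2}).
\end{align*}
The first line also holds with $k$ and $j$ exchanged. Hence $\Delta T_n=T^2/N+\Os(N^{-3/2})$, and so
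\begin{equation}\label{dT}
 \Delta(1/T_n)=-1/N+\Os(N^{-3/2}).
\end{equation}
Similarly, by \eqref{dh},
\begin{align*}
 (\bh^j)^\top\Delta\bh_n^k&=\big[\zeta^k(\bh^j)^\top P^k\bx-(\bh^j)^\top P^k\bh^k/N\big]+\Os(\beta_n/N),\\
 (\Delta\bh_n^k)^\top\Delta\bh_n^j&=T(e_n+H/N)+T\big[\zeta^k\zeta^j-e_n-H/N\big]+\Os(N^{-1/2}\beta_n^2).
\end{align*}
Both brackets are martingale differences of size $\Os(N^{-1/2}\beta_n)$. Thus
\[
 \Delta H_n=T(e_n+H/N)+m_n+\Os(N^{-1/2}\beta_n^2)
\]
with a martingale difference $m_n$ of that size. In particular $\Delta H_n=\Os(\beta_n^2)$. Together with \eqref{dT}, this gives
\begin{equation}\label{dH}
 \Delta(H_n/T_n)=\Delta H_n/T+H_n\,\Delta(1/T_n)=e_n+m_n/T+\Os(N^{-1/2}\beta_n^2).
\end{equation}
Summing \eqref{dT} and \eqref{dH} with \eqref{rule}, we get $1/T_n=\fp_n+\Os(N^{-1/2})$ and $H_n/T_n=\fq_n+\Os(N^{-1/2})$. Since $T_n\asymp1$ and $\fp_n$ is deterministic, the lemma follows.
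\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-cov}]
Let $\bga_n^k$ be the deterministic vector with entries $\gamma_{ni}^k:=N^{-1/2}(a_{ki}^2+\pi_{ki}b_{kn}^2)$. Both $\bga_n^k$ and $\bal_n^k$ have norm $O(\beta_n)$. By \eqref{iso}, the $i$-th entry of $\diag A_n^k-\bga_n^k$ is $\Os\big(N^{-1}(|a_{ki}|+\beta_n)\big)$. Consequently, for deterministic $\bv$,
\[
 \|\diag A_n^k-\bga_n^k\|=\Os(N^{-1/2}\beta_n),\qquad \bv^\top\bal_n^k=\Os(N^{-1/2}\beta_n\|\bv\|).
\]
So in \eqref{cov}, up to an error $\Os(N^{-1/2}\beta_n^2)$, we may replace the diagonal entries $(A_n^k)_{ii}$ by $\gamma_{ni}^k$ and then drop every pairing of $\bal_n^k$ or $\bal_n^j$ with a deterministic vector. This proves the claims about $\E_{n-1}D_n^k\Lambda_n^j$, with
\[
 w_n^{kj}:=2b_{jn}\sum_i\kappa_3^{in}\gamma_{ni}^ka_{ji}.
\]

For $\E_{n-1}D_n^kD_n^j$, the remaining terms in \eqref{cov} are, up to the same error,
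\[
 (\bal_n^k)^\top\bal_n^j=4e_n(H_{n-1}-H_0),\qquad 2\tr A_n^kA_n^j=2H_{n-1}^2/N+2e_n^2T_{n-1},
\]
and the $\kappa_4$ term. They telescope. Indeed, $\Delta\fp_n=-1/N$ and $\Delta\fq_n=e_n$, so by Lemma \ref{lem-TH},
\[
 \Delta\Big(\frac{\fq_n^2}{\fp_n}\Big)=\frac{2e_n\fq_{n-1}+e_n^2}{\fp_{n-1}}+\frac{\fq_n^2}{N\fp_{n-1}\fp_n}
 =2e_nH_{n-1}+e_n^2T_{n-1}+\frac{H_{n-1}^2}N+\Os(N^{-1/2}\beta_n^2).
\]
We may therefore take
\[
 v_n^{kj}:=2\Delta(\fq_n^2/\fp_n)-4e_nH_0+\sum_i\kappa_4^{in}\gamma_{ni}^k\gamma_{ni}^j .
\]
After summing over $n$ and multiplying by $\theta_k'\theta_j'$, the last term gives the $\kappa_4$ term of $\mathcal V_{kj}$, with cross terms of size $O(1/N)$. For the other two terms, note that $H_0=\ba_k^\top\ba_j$ and
\[
 \omega:=H_0+\sum_ne_n=\bpsi_k^\top\tilde\Sigma\bpsi_j=\ts_k\delta_{kj},\qquad \fq_0=H_0\fp_0,\qquad \fq_N=H_0\fp_N+\omega .
\]
Their sum is thus
\[
 2\Big(\frac{\fq_N^2}{\fp_N}-\frac{\fq_0^2}{\fp_0}\Big)-4H_0(\omega-H_0)=2H_0^2+\frac{2\omega^2}{\fp_N}.
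\]
If $k=j$, then $T_0=1-\theta_k'$ and $1/\fp_N=(1-\theta_k')/\theta_k'$. Multiplying by $\theta_k'\theta_j'$ gives the first two terms of $\mathcal V_{kj}$.
\end{proof}

\subsection{Joint distribution}

The last ingredient is an approximate Gaussian integration by parts for a single column. It places no delocalization condition on the vector $\bel$, which is why the law of $\Theta$ survives in the limit.

\begin{lemma}\label{lem-stein}
Let $\bal,\bel$ be deterministic vectors, $A$ a deterministic symmetric matrix, and $s\in[0,1]$. Put $D:=\Q_n(\bal,A)$ and $Z:=sD+\bel^\top\bxi_n$. Then
\[
 \big|\E[D\ee^{\ii Z}]-\ii\,\E[DZ]\,\E\ee^{\ii Z}\big|\lesssim\varepsilon\beta^2,
\]
where $\varepsilon:=\|\bal\|_\infty+\|A\|$ and $\beta:=\|\bal\|+\|\bel\|+\|A\|_{\mathrm F}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem-stein}]
Write $\bxi=\bxi_n$, let $A^\circ$ be the off-diagonal part of $A$, and set
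\[
 \nu_i:=(A^\circ\bxi)_i,\qquad d_i:=\xi_i(\alpha_i+\nu_i)+A_{ii}(\xi_i^2-1),\qquad z_i:=s(d_i+\xi_i\nu_i)+\ell_i\xi_i .
\]
Then $D=\sum_id_i$, and neither $\nu_i$ nor $Z-z_i$ depends on $\xi_i$. Let $\E^i$ denote integration over $\xi_i$, so that $\E^id_i=0$. By Taylor's formula and H\"older's inequality,
\[
 \E[d_i\ee^{\ii Z}]=\E\big[d_i(\ee^{\ii z_i}-1)\ee^{\ii(Z-z_i)}\big]=\ii\,\E\big[\E^i(d_iz_i)\,\ee^{\ii Z}\big]+O\big(\|d_i\|_{L^3}\|z_i\|_{L^3}^2\big).
\]
By \eqref{quad}, $\|d_i\|_{L^3}\lesssim\varepsilon$ and $\sum_i\|z_i\|_{L^3}^2\lesssim\beta^2$. Hence
\[
 \E[D\ee^{\ii Z}]=\ii\,\E[\Xi\,\ee^{\ii Z}]+O(\varepsilon\beta^2),\qquad \Xi:=\sum_i\E^i(d_iz_i),\qquad \E\,\Xi=\E[DZ].
\]
Each $\E^i(d_iz_i)$ is a polynomial in $\nu_i$ with quadratic term $2s\nu_i^2$ and a linear coefficient of size $O(|\alpha_i|+|\ell_i|+|A_{ii}|)$. So $\Xi-\E\,\Xi=\Q_n\big(A^\circ\bv,\,2s(A^\circ)^2\big)$ for a deterministic $\bv$ with $\|\bv\|\lesssim\beta$. Since $\|A^\circ\|\le2\varepsilon$, the bound \eqref{quad} gives $\|\Xi-\E\,\Xi\|_{L^2}\lesssim\varepsilon\beta$. Finally,
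\[
 \big|\E[(\Xi-\E\,\Xi)\ee^{\ii Z}]\big|=\big|\E[(\Xi-\E\,\Xi)(\ee^{\ii Z}-1)]\big|\le\|\Xi-\E\,\Xi\|_{L^2}\|Z\|_{L^2}\lesssim\varepsilon\beta^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Put $D_n:=\sum_ks_k\theta_k'D_n^k$ and $\Lambda_n:=\sum_kt_k\theta_k'\Lambda_n^k$, and let
\[
 v_n:=\sum_{k,j}s_ks_j\theta_k'\theta_j'v_n^{kj},\qquad w_n:=\sum_{k,j}s_kt_j\theta_k'\theta_j'w_n^{kj}.
\]
We apply Lemma \ref{lem-stein} to $D_n$ and $sD_n+\Lambda_n$, conditionally on the first $n-1$ columns. Here $\beta\lesssim\beta_n$. Also $\varepsilon=\Os(N^{-1/4})$, because $\|A_n^k\|\lesssim N^{-1/2}$ and, by \eqref{iso}, $\|\bal_n^k\|_\infty^4\le\sum_i(\bal_n^k)_i^4=\Os(1/N)$. By Proposition \ref{prop-cov}, the function $\chi_n(s):=\E_{n-1}\ee^{\ii(sD_n+\Lambda_n)}$ therefore satisfies
\[
 \chi_n'(s)=-(sv_n+w_n)\chi_n(s)+\Os(N^{-1/4}\beta_n^2)
\]
uniformly in $s\in[0,1]$. The variable $\Lambda_n$ depends only on $\bxi_n$, so $\chi_n(0)=\E\ee^{\ii\Lambda_n}$. Integrating,
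\[
 \E_{n-1}\ee^{\ii(D_n+\Lambda_n)}=\varphi_n+\Os(N^{-1/4}\beta_n^2),\qquad \varphi_n:=\ee^{-v_n/2-w_n}\,\E\ee^{\ii\Lambda_n}.
\]
The factor $\varphi_n$ is deterministic. Hence $\Psi_n:=\E\exp\big(\ii\sum_{\mu\le n}(D_\mu+\Lambda_\mu)\big)$ obeys
\[
 \Psi_n=\varphi_n\Psi_{n-1}+O(N^{-1/4}\beta_n^2),\qquad \Psi_0=1 .
\]
Since $|\varphi_n|\le\ee^{C\beta_n^2}$ and $\sum_n\beta_n^2\lesssim1$, iteration gives
\[
 \Psi_N=\prod_n\varphi_n+O(N^{-1/4})=\ee^{-\mathcal V/2-\mathcal W}\,\E\ee^{\ii\Theta}+O(N^{-1/4}),
\]
where we used Proposition \ref{prop-cov} and the independence of the $\Lambda_n$. By \eqref{decomp}, we have $\E\,\ee^{\ii(\Phi+\Theta)}=\Psi_N+O(N^{-1/5})$, and the theorem follows.
\end{proof}

\end{document}
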